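\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{Inertial effects in evaporation and condensation:\\
bounds on the flux at any friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mesoscopic description of evaporation and condensation with two internal
variables is treated without the assumption of mechanical equilibrium. We
prove that, among all single barriers of given height and diffusive
resistance, the rectangular one has the smallest condensation coefficient.
Together with an opposite bound, this gives the coefficient in closed form to
within a factor 1.33, for every shape, height and friction profile. The
increase of the condensation probability with the normal velocity is derived
as well. It extends the bounds to an arbitrary temperature jump.
\end{abstract}

\section{Introduction}

The rate of evaporation or condensation is governed by the condensation
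coefficient $\sigma_c$. Molecular dynamics simulations show that a particle
is more likely to condense when its velocity normal to the interface is large
\cite{Tsuruta,Nagayama}. Bedeaux, Kjelstrup and Rubi \cite{BKR} therefore
described the interface by mesoscopic nonequilibrium thermodynamics, with a
condensation coordinate $\gamma$ and the normal velocity as internal
variables. They arrived at
\begin{equation}
\sigma_c=\left(1+\frac{2E_0}{RT}\right)^{-1}\exp\left(-\frac{E_0}{RT}\right)
\label{old}
\end{equation}
where $E_0$ is the mean excess kinetic energy of the condensing particles.
Their derivation sets the flux in velocity space equal to zero, assumes a
uniform temperature, and takes the velocity dependence of the condensation
probability from the simulations.

Later kinetic theories allow for a temperature jump, but use the same
empirical probability \cite{Bond,Caputa}. Polley, Wilson and Limmer
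\cite{Polley} retain the flux in velocity space. They describe gas uptake by a
Klein--Kramers equation, with a potential and a friction profile obtained from
simulations, and solve it numerically for each system.

Rate theory has long been concerned with the same equation
\cite{Hanggi,Makarov}. Kramers' formula \cite{Kramers} and its corrections
\cite{PollakTalkner} require a high parabolic barrier, whereas the barriers to
condensation are low. For other shapes there are interpolation formulas
without error bounds \cite{Calef,Berezhkovskii}. Variational transition state
theory bounds the rate from above \cite{Pollak}. General variational
principles have recently been given \cite{Ramil}, but they call for trial
functions. We know of no explicit lower bound on the rate that holds for all
shapes, heights and frictions.

The aim of this article is to find the best such bound. Let $\phi(\gamma)$ be
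the potential relative to the vapour, $\phi_m$ its maximum, $\xi(\gamma)$ the
friction coefficient, $\delta$ the thickness of the interface and $M$ the
molar mass. We write
\begin{equation}
\sigma_c=\kappa\,e^{-\phi_m/RT},\qquad
a=\delta\sqrt{\frac{M}{2\pi RT}}\int_0^1 d\gamma\;\xi(\gamma)\,
e^{[\phi(\gamma)-\phi_m]/RT}
\label{defa}
\end{equation}
and shall prove that
\begin{equation}
\lambda(a)\;\le\;\frac1\kappa\;\le\;\Lambda(a)\;\le\;a+c_0
\label{main}
\end{equation}
with
\begin{equation}
\lambda(a)=\begin{cases}1,&a\le 1/2\\ a+1/(4a),&a\ge 1/2\end{cases}
\qquad
c_0=-\sqrt{\frac2\pi}\;\zeta(1/2)=1.165\ldots
\label{lam}
\end{equation}
Here $\Lambda(a)$ is the value of $1/\kappa$ for a rectangular barrier, and
$\zeta$ is Riemann's function. The first inequality holds for every potential.
The second holds for every \emph{single barrier}, by which we mean a potential
that does not decrease before its maximum and does not increase after it.
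Monotonic potentials are included. Neither $\Lambda(a)$ nor $c_0$ can be
lowered.

Section 2 defines the macroscopic flux. Section 3 gives the mesoscopic model
and derives the increase of the condensation probability with the velocity. An
exact expression for the resistance of the interface is found in section 4. In
section 5 it is used to prove Eq.(\ref{main}), and the temperature jump is
added. Section 6 compares the results with earlier theories, and section 7
concludes.

\section{The interface on the macroscopic level}

We consider a planar interface between a one-component liquid and its ideal
vapour. The interface and the adjacent liquid have the temperature $T$, and
the saturation pressure is $p^*(T)$. The particles that arrive from the vapour
have a Maxwell distribution with pressure $p$ and temperature $T^g$. As in
\cite{BKR}, we do not consider the Knudsen layer in the vapour.

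The normal velocity $V$ is positive towards the liquid, and its reduced value
is $v=V\sqrt{M/RT}$. A particle that arrives with velocity $v$ reaches the
liquid, before returning to the vapour, with probability $\alpha(v)$. The
fraction of the incident flux that condenses is
\begin{equation}
\sigma(\tau)=\int_0^\infty dv\;\tau v\,e^{-\tau v^2/2}\alpha(v),\qquad
\tau=\frac{T}{T^g},\qquad \sigma_c=\sigma(1)
\label{sigma}
\end{equation}
The kinetic equation below is linear. The evaporating flux is therefore
independent of the state of the vapour, and equals the condensing flux at
equilibrium. The net molar flux is thus
\begin{equation}
J=\frac{\sigma(\tau)\,p}{\sqrt{2\pi MRT^g}}
-\frac{\sigma_c\,p^*(T)}{\sqrt{2\pi MRT}}
\label{J}
\end{equation}

\section{The mesoscopic description}

\subsection{Fluxes in internal variable space}

The coordinate $\gamma$ runs from 0 on the vapour side to 1 on the liquid
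side. With a distribution $f(\gamma,V)$, the chemical potential is
$\mu=RT\ln f+\phi+MV^2/2$, and the density of the entropy production is
$-(J_\gamma\partial_\gamma\mu+J_V\partial_V\mu)/T$ \cite{BKR}. We use the
linear laws for a particle with inertia \cite{Rubi},
\begin{equation}
J_\gamma=\frac{f}{M\delta}\frac{\partial\mu}{\partial V},\qquad
J_V=-\frac{f}{M\delta}\frac{\partial\mu}{\partial\gamma}
-\frac{\xi f}{M}\frac{\partial\mu}{\partial V}
\label{laws}
\end{equation}
The coupling coefficients are antisymmetric, because $V$ is odd under time
reversal. Their magnitude makes $V$ the velocity at which the particle moves
through the layer. Equation (\ref{laws}) is our model assumption. It replaces
both the condition $J_V=0$ and the empirical diffusion coefficient of
\cite{BKR}. The balance equation
$\partial_tf=-\partial_\gamma J_\gamma-\partial_VJ_V$ becomes
\begin{equation}
\frac{\partial f}{\partial t}+\frac V\delta\frac{\partial f}{\partial\gamma}
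-\frac{\phi'}{M\delta}\frac{\partial f}{\partial V}
=\xi\frac{\partial}{\partial V}
\left(Vf+\frac{RT}{M}\frac{\partial f}{\partial V}\right)
\label{KK}
\end{equation}
which is the equation used in \cite{Polley}. We take $\phi$ and $\xi>0$ to be
smooth, with $\phi(0)=0$. The value of $\phi(1)$ is arbitrary.

The friction profile can be absorbed in the coordinate. We define
\begin{equation}
x=\delta\sqrt{\frac{M}{RT}}\int_0^\gamma d\gamma'\,\xi(\gamma'),\qquad
h(x)=e^{\phi/RT},\qquad F(x)=-\frac{h'(x)}{h(x)}
\end{equation}
so that the layer occupies an interval $0\le x\le L$. Let $q(x,v)$ be the
probability that a particle at $(x,v)$ leaves the layer on the liquid side.
Then $\alpha(v)=q(0,v)$, and $q$ obeys the backward equation of
Eq.(\ref{KK}),
\begin{equation}
v\,\partial_xq+(F-v)\,\partial_vq+\partial_v^2q=0
\label{back}
\end{equation}
with $q(0,v)=0$ for $v\le0$ and $q(L,v)=1$ for $v\ge0$.

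We need some standard facts. The trajectories are continuous in the
$(x,v)$-plane, and leave the layer in a finite time with nonzero velocity. The
function $q$ is smooth inside the layer and continuous up to its boundary
\cite{Lelievre}. Away from $v=0$, Eq.(\ref{back}) is parabolic, with $x$ or
$-x$ as time and with constant initial data. Rescaled parabolic estimates then
give $|\partial_vq|\le\mathrm{const}/|v|$, uniformly in $x$. For
$v\to\pm\infty$, $q$ tends to 1 or 0, and its derivatives tend to zero, faster
than any power. This is because stopping a fast particle requires a Gaussian
fluctuation of order $|v|$ in a time of order $1/|v|$. These properties
justify the partial integrations below, and the limits at the ends of the
layer.

\subsection{The condensation probability as a function of the velocity}

The velocity dependence follows from the crossing of paths in a plane, an idea
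known from the theory of total positivity \cite{Fomin}. Take $0<v_1<v_2$. We
may assume that $\alpha(v_1)>0$, and choose $0<c<\alpha(v_1)$.

The value of $q$ along a trajectory is a bounded continuous martingale. If
almost every trajectory from $(0,v_1)$ reached the set $q\le c$, optional
stopping would give $\alpha(v_1)\le c$. There is thus a trajectory $\Gamma$
from $(0,v_1)$ on which $q>c$. It ends at $x=L$, since $q=0$ on return to the
vapour.

Now start a particle at $(0,v_2)$. The curve $\Gamma$ joins the two sides of
the layer, and separates this point from the half-line $x=0$, $v<0$. The
particle cannot return to the vapour without meeting $\Gamma$. Stop it when it
meets $\Gamma$ or enters the liquid. In both cases $q>c$ at that moment, so
$\alpha(v_2)\ge c$. Letting $c\to\alpha(v_1)$, we find
\begin{equation}
\alpha(v_2)\ge\alpha(v_1)
\label{mono}
\end{equation}
for every potential and every friction profile.

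\section{The resistance in the stationary state}

With $w(v)=(2\pi)^{-1/2}e^{-v^2/2}$, Eq.(\ref{back}) can be written as
\begin{equation}
\partial_x\left(\frac{vwq}{h}\right)
+\partial_v\left(\frac{w\,(\partial_vq+Fq)}{h}\right)=0
\label{div}
\end{equation}
We define the reduced resistance of the interface, $r=\sqrt{2\pi}/\sigma_c$,
and put $\psi=rq$. Equations (\ref{sigma}) and (\ref{div}) show that $\psi$
carries unit flux:
\begin{equation}
\frac1{h(x)}\int_{-\infty}^\infty dv\;vw\,\psi(x,v)=1
\label{unit}
\end{equation}
From here on $v\ge0$, and velocity integrals without limits run from $0$ to
$\infty$. We introduce
\begin{gather}
G(x,v)=\psi(x,v)-\psi(x,-v),\qquad u_\pm(x,v)=(\partial_v\psi)(x,\pm v)
\notag\\
C(x,v)=\frac1{h(x)}\int_0^v dv'\;v'w(v')\,G(x,v')
\label{defC}
\end{gather}
The function $C$ is the part of the flux carried by speeds below $v$. We have
$G(x,0)=0$, $G(x,\infty)=r$, $\partial_vG=u_++u_-$ and $C(x,\infty)=1$. The
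boundary conditions give $u_+(L,v)=u_-(0,v)=0$.

The reflection $x\to L-x$, $v\to-v$, $\psi\to r-\psi$ gives the solution for
the mirrored potential. It preserves $G$ and $C$, and interchanges $u_+$ and
$u_-$. Each relation for $u_+$ therefore has a mirror image for $u_-$.

Define the operators
\begin{align}
\mathcal AK&=\partial_xK+(F-v-\partial_v)\left(\frac{\partial_vK}{v}\right)
\notag\\
\mathcal Du&=\partial_xu+\partial_v\left(\frac{\partial_vu+(F-v)u}{v}\right)
\end{align}
Dividing Eq.(\ref{back}) by $v$ and differentiating gives $\mathcal Du_+=0$.
Integrating Eq.(\ref{div}) from $-v$ to $v$ gives
$\partial_xC=-(w/h)(u_+-u_-+FG)$. We also have $\partial_vC/v=wG/h$ and
$(\partial_v+v)(wG)=w(u_++u_-)$. It follows that
\begin{equation}
\mathcal AC=-\frac{2w\,u_+}{h}
\label{AC}
\end{equation}

Let $K$ be the function $C$ of this layer or of any other layer. At interior
points $K=O(v^3)$ and $\partial_vK=O(v^2)$ for small $v$. For a smooth and
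rapidly decaying $u$, two partial integrations therefore give
\begin{equation}
\frac{d}{dx}\int dv\,Ku=\int dv\,\left(u\,\mathcal AK+K\,\mathcal Du\right)
\label{pair}
\end{equation}
without boundary terms. Integration of $\partial_v(KG)$ gives, at any
position,
\begin{equation}
r=\int dv\,G\,\partial_vK+\int dv\,Ku_-+\int dv\,Ku_+
\label{split}
\end{equation}

Now take $K=C$ and $u=u_+$ in Eq.(\ref{pair}), and integrate from a point $y$
to $L$. Insert the result and its mirror image into Eq.(\ref{split}). For
every $y$ in the layer we obtain
\begin{align}
r={}&\frac1{h(y)}\int dv\,vw\,G(y,v)^2 \notag\\
&+2\int_0^y\frac{dx}{h}\int dv\,w\,u_-^2
+2\int_y^L\frac{dx}{h}\int dv\,w\,u_+^2
\label{star}
\end{align}
The last two terms contain only velocities directed away from $y$. Both of our
bounds rest on this property.

\section{Bounds on the flux}

Let $x_0$ be a point where $h$ takes its maximum $h_m$. The resistances of
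transition state theory and of pure diffusion are
\begin{equation}
r_b=\sqrt{2\pi}\,h_m\qquad\text{and}\qquad r_d=\int_0^Ldx\,h(x)
\end{equation}
respectively. By Eq.(\ref{defa}), $1/\kappa=r/r_b$ and $a=r_d/r_b$. We write
$u_o$ for the outward derivative, which is $u_-$ for $x<x_0$ and $u_+$ for
$x>x_0$. The other one is called $u_i$.

\subsection{An arbitrary potential}

Equation (\ref{unit}) reads $\int dv\,vwG=h$. By the Schwarz inequality, the
first term in Eq.(\ref{star}) is then at least $\sqrt{2\pi}\,h(y)$. We use
Eq.(\ref{star}) once with $y=x_0$, and once averaged over $y=0$ and $y=L$:
\begin{equation}
r\ge r_b+2\int_0^L\frac{dx}h\int dv\,w\,u_o^2,\qquad
r\ge\int_0^L\frac{dx}h\int dv\,w\,(u_o^2+u_i^2)
\label{two}
\end{equation}
Put $A(x)=\int dv\,wu_o$. Since $\int dv\,w\,\partial_vG=h$, we have
$\int dv\,wu_i=h-A$. Add the inequalities (\ref{two}) with weights $\theta$
and $1-\theta$, where $0\le\theta\le1$. The Schwarz inequality, with
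$\int dv\,w=1/2$, gives
\begin{align}
r&\ge\theta r_b+2\int_0^L\frac{dx}{h}
\left[(1+\theta)A^2+(1-\theta)(h-A)^2\right]\notag\\
&\ge\theta r_b+(1-\theta^2)\,r_d
\end{align}
where the last step is a minimisation over $A$. The choice
$\theta=\min\{1,1/(2a)\}$ results in
\begin{equation}
1/\kappa\ge\lambda(a)
\label{lower}
\end{equation}

\subsection{The rectangular barrier}

The top of a rectangular barrier is a force-free layer. We set $h=1$, and call
the resistance of such a layer $r_0(L)$. The function in Eq.(\ref{main}) is
\begin{equation}
\Lambda(a)=r_0\big(\sqrt{2\pi}\,a\big)\big/\sqrt{2\pi}
\end{equation}
Three properties of this layer are needed.

\paragraph{The distribution of the flux over speeds.}
Compare two trajectories driven by the same noise. An initial displacement
$(0,\epsilon)$ in $(x,v)$, with $\epsilon>0$, gives a position difference
$\epsilon(1-e^{-s})$ after a reduced time $s$. A displacement
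$(\epsilon,-\epsilon)$ gives $\epsilon e^{-s}$. In both cases the displaced
particle stays closer to the liquid, so
\begin{equation}
\partial_xq\ge\partial_vq\ge0
\end{equation}
for velocities of either sign. By Eq.(\ref{back}),
$\partial_v^2q=v(\partial_vq-\partial_xq)$. Thus $q$ is concave for positive
velocities and convex for negative ones, and $G$ is nondecreasing and concave
in $v$.

Let $P(v)=1-e^{-v^2/2}$. From Eq.(\ref{defC}) and a partial integration,
\begin{equation}
C=\int_0^v dP\,\frac{G}{\sqrt{2\pi}},\qquad
C+\frac{\partial_vC}{v}=\int_0^v dP\,\frac{\partial_vG}{\sqrt{2\pi}\,v}
\end{equation}
Both expressions tend to 1 for large $v$, and are therefore cumulative
probability distributions. The first has a nondecreasing density with respect
to $P$, and the second a nonincreasing one. Consequently
\begin{equation}
0\le C\le P\le C+\frac{\partial_vC}{v}
\label{key}
\end{equation}
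at every position, for every thickness.

\paragraph{Concavity of the resistance.}
Choose a point $y$ in the layer. On each of $[0,y]$ and $[y,L]$, let
$\bar\psi$ be a force-free piece of a solution with unit flux, taken from any
layer. We require only that the two pieces have the same $\bar G$ at $y$.
Equations (\ref{AC})--(\ref{split}) with $K=\bar C$ give
\begin{equation}
r_0(L)=\int dv\,vw\,\bar GG\Big|_y+2\int_0^ydx\int dv\,w\,\bar u_-u_-
+2\int_y^Ldx\int dv\,w\,\bar u_+u_+
\end{equation}
The Schwarz inequality and Eq.(\ref{star}) turn this into a principle of the
Thomson type,
\begin{equation}
r_0(L)\le\int dv\,vw\,\bar G^2\Big|_y+2\int_0^ydx\int dv\,w\,\bar u_-^2
+2\int_y^Ldx\int dv\,w\,\bar u_+^2
\label{trial}
\end{equation}

Cut the solution for thickness $L$ at $y$, and join each part to its own
mirror image. This gives admissible functions $\bar\psi$ for the thicknesses
$2y$ and $2(L-y)$. By Eq.(\ref{star}), the two right-hand sides of
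Eq.(\ref{trial}) add up to $2r_0(L)$:
\begin{equation}
r_0(2y)+r_0(2L-2y)\le2r_0(L)
\end{equation}
A nonnegative function with this midpoint property is continuous and concave
for $L>0$.

\paragraph{The thick layer.}
We use the known solution of the Milne problem \cite{Marshall,Hagan}. For
$F=0$ and $x>0$, Eq.(\ref{back}) has a solution that vanishes at $x=0$ for
negative velocities. It has the form $x+v+\ell+\eta(x,v)$, where
$\ell=-\zeta(1/2)=1.460\ldots$. The boundary layer $\eta$ carries no flux and
decays exponentially with $x$, uniformly for positive velocities.

The function $x+v+\ell+\eta(x,v)-\eta(L-x,-v)$ is then a bounded solution with
unit flux. It has the boundary values of $(L+2\ell)q$, up to errors that are
exponentially small in $L$. The maximum principle gives the same accuracy
inside the layer, so $r_0(L)-L\to2\ell$. A concave function with a finite
limit at infinity cannot exceed that limit. Hence
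\begin{equation}
r_0(L)\le L+2\ell,\qquad\text{or}\qquad\Lambda(a)\le a+c_0
\label{milne}
\end{equation}
and $\Lambda(a)-a\to c_0$ for large $a$.

\subsection{A single barrier of any shape}

We now assume that $F\le0$ for $x<x_0$ and $F\ge0$ for $x>x_0$. The idea is to
cut the graph of $h$ into horizontal slices, and to compare each slice with a
force-free layer.

For $0<t<h_m$, the set where $h>t$ is an interval with ends
$x_t^-\le x_0\le x_t^+$ and length $L_t$. These lengths satisfy
\begin{equation}
\int_0^{h_m}dt\,L_t=r_d
\label{cake}
\end{equation}
Place a force-free layer on this interval, and denote its functions by $C_t$,
$G_t$ and $u_{t\pm}$. Symbols without the index $t$ refer to the actual
barrier. Equation (\ref{AC}) for the force-free layer shows that, with the
actual force in $\mathcal A$,
\begin{equation}
\mathcal AC_t=-2w\,u_{t+}+F\,\frac{\partial_vC_t}{v}
\label{ACt}
\end{equation}

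Consider the side $x>x_0$. The sign of $u_+$ is not known, so we pass to its
absolute value by Kato's device \cite{Kato}. For
$\beta(u)=\sqrt{u^2+\epsilon^2}-\epsilon$, the equation $\mathcal Du_+=0$
implies
\begin{equation}
\mathcal D\beta(u_+)=\frac{\beta''\,(\partial_vu_+)^2}{v}
+\frac{F}{v^2}\,(u_+\beta'-\beta)\ge0
\end{equation}
Both terms are nonnegative, since $\beta$ is convex with $\beta(0)=0$. We use
Eq.(\ref{pair}) with $K=C_t\ge0$ and $u=\beta(u_+)$, and let $\epsilon\to0$.
In terms of
\begin{equation}
W_t(x)=\int dv\,C_t\,|u_+|,\qquad Y(x)=\int dv\,P\,|u_+|
\end{equation}
the result is
\begin{align}
\frac d{dx}\frac{W_t}{h}&\ge-\frac2h\int dv\,w\,u_{t+}|u_+|
+\frac Fh\int dv\left(C_t+\frac{\partial_vC_t}{v}\right)|u_+|\notag\\
&\ge-\frac2h\int dv\,w\,u_{t+}|u_+|+\frac{FY}{h}
\end{align}
in the sense of distributions. The second line uses the last inequality in
Eq.(\ref{key}). The inequality $C_t\le P$ gives $W_t\le Y$. Integration from
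$x_0$ to $x_t^+$ therefore yields
\begin{equation}
\frac{W_t(x_0)}{h_m}\le
2\int_{x_0}^{x_t^+}\frac{dx}h\int dv\,w\,u_{t+}|u_+|+\Delta_t
\label{W}
\end{equation}
where
\begin{equation}
\Delta_t=\frac{Y(x_t^+)}{h(x_t^+)}-\int_{x_0}^{x_t^+}dx\,\frac{FY}{h}
\end{equation}

These remainders cancel in the sum over the slices. For $t<h(L)$ the first
term vanishes, because $x_t^+=L$ and $Y(L)=0$. For larger $t$ we substitute
$t=h(x)$, with $dt=-Fh\,dx$. The integral of the first term over $t$ is then
$\int_{x_0}^Ldx\,FY$. In the second term a given $x$ occurs precisely when
$t<h(x)$, so its integral has the same value. Thus
\begin{equation}
\int_0^{h_m}dt\,\Delta_t=0
\label{cancel}
\end{equation}
The mirror images of Eqs.(\ref{W}) and (\ref{cancel}) hold for $u_-$ on the
side $x<x_0$.

Next we take $K=C_t$ in Eq.(\ref{split}) at $x_0$, bound $u_\pm$ by $|u_\pm|$,
and average over $t$. This gives
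\begin{equation}
r\le\int_0^{h_m}dt\left[\int dv\,vw\,G_t\frac{G}{h_m}\bigg|_{x_0}
+2\int_{x_t^-}^{x_t^+}dx\int dv\,w\,u_{to}\frac{|u_o|}{h}\right]
\label{bilinear}
\end{equation}
where $u_{to}$ is the outward derivative in slice $t$. We apply the Schwarz
inequality to the whole right-hand side. By Eq.(\ref{star}) for each slice,
the squares of the factors with index $t$ add up to $\int dt\,r_0(L_t)$. The
squares of the other factors add up to
\begin{align}
&\int_0^{h_m}dt\left[\int dv\,vw\,\frac{G^2}{h_m^2}\bigg|_{x_0}
+2\int_{x_t^-}^{x_t^+}dx\int dv\,w\,\frac{u_o^2}{h^2}\right]\notag\\
&\qquad=\frac1{h_m}\int dv\,vw\,G^2\Big|_{x_0}
+2\int_0^L\frac{dx}h\int dv\,w\,u_o^2=r
\end{align}
by Eq.(\ref{star}) for the actual barrier. We conclude that
$r^2\le r\int dt\,r_0(L_t)$. Jensen's inequality for the concave function
$r_0$, with Eqs.(\ref{cake}) and (\ref{milne}), finally gives
\begin{equation}
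r\;\le\;\int_0^{h_m}dt\,r_0(L_t)\;\le\;h_m\,r_0\!\left(\frac{r_d}{h_m}\right)
\;\le\;r_d+2\ell\,h_m
\label{upper}
\end{equation}
Division by $r_b$, together with Eq.(\ref{lower}), proves Eq.(\ref{main}).

To see that $\Lambda$ is optimal, take a barrier of the prescribed height with
a flat top of thickness $L'$. On the top, $\psi/h_m$ is a force-free solution
with unit flux. Equations (\ref{trial}) and (\ref{star}) give
$r\ge h_mr_0(L')$. When the flanks are made thin, $r_d/h_m\to L'$. The bound
$\Lambda(a)$ is thus approached for every $a$ and every height. Since
$\Lambda(a)-a\to c_0$, the constant $c_0$ is optimal too.

\subsection{The flux at uniform temperature}

For $T^g=T$ and a single barrier, Eqs.(\ref{main}) and (\ref{J}) give
\begin{equation}
\frac{e^{-\phi_m/RT}}{a+c_0}\;\le\;
\frac{\sqrt{2\pi MRT}\;J}{p-p^*(T)}\;\le\;
\frac{e^{-\phi_m/RT}}{\lambda(a)}
\label{iso}
\end{equation}
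The ratio of the two bounds is at most $1/2+c_0$ for $a\le1/2$. For larger $a$
it equals $4a(a+c_0)/(4a^2+1)$, which has the maximum
$(1+\sqrt{1+4c_0^2})/2\approx1.768$. Their geometric mean,
\begin{equation}
\sigma_c\approx\frac{e^{-\phi_m/RT}}{\sqrt{(a+c_0)\,\lambda(a)}}
\label{mean}
\end{equation}
is therefore always correct to within a factor 1.33. Its relative error tends
to zero for large $a$.

\subsection{The flux with a temperature jump}

By Eq.(\ref{mono}), $\alpha$ rises from 0 to 1. It can thus be read as the
cumulative distribution of a threshold velocity $v_*$. Put $X=e^{-v_*^2/2}$,
so that $0<X\le1$, and denote averages over $v_*$ by brackets. A partial
integration in Eq.(\ref{sigma}) gives
\begin{equation}
\sigma(\tau)=\langle X^\tau\rangle,\qquad\sigma_c=\langle X\rangle
\label{X}
\end{equation}
For $\tau\le1$ the function $X^\tau$ is concave and not smaller than $X$. For
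$\tau\ge1$ it is convex and not larger than $X$. It follows that
\begin{align}
\sigma_c\le\sigma(\tau)\le\sigma_c^{\,T/T^g}&\qquad\text{for }T^g\ge T\notag\\
\sigma_c^{\,T/T^g}\le\sigma(\tau)\le\sigma_c&\qquad\text{for }T^g\le T
\label{jump}
\end{align}
Equations (\ref{main}), (\ref{J}) and (\ref{jump}) bound the flux from both
sides for pressure and temperature differences of any size. The interface
enters only through $\phi_m$ and $a$.

\section{Discussion}

\subsection{Kinetic theory and rate theory}

A very thin force-free layer transmits almost all particles, so
$\Lambda(a)\to1$ for $a\to0$. Equation (\ref{main}) then gives $\kappa\to1$,
uniformly over all single barriers. This is transition state theory. For
$\phi_m=0$ it gives the maximum flux of kinetic theory. Conversely, $\kappa$
cannot be close to 1 when $a$ is large.

For large $a$ and constant friction, Eq.(\ref{iso}) gives
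\begin{equation}
\sigma_c\simeq\frac1{\xi\delta}\sqrt{\frac{2\pi RT}{M}}
\left[\int_0^1d\gamma\,e^{\phi/RT}\right]^{-1}
\end{equation}
The last factor is the one found in \cite{BKR} at mechanical equilibrium. We
now know its accuracy. Inertia always lowers the flux below this value, and it
does so by a factor of at most $1+c_0/a$.

For a high parabolic barrier with frequency $\omega$, one has $a=\xi/\omega$.
Kramers' result \cite{Kramers} is then $1/\kappa=a/2+\sqrt{1+a^2/4}$. At $a=1$
it equals 1.62, while our explicit bounds are 1.25 and 2.17. For large $a$ it
behaves as $a+1/a$, so the correction in $\lambda(a)$ has the right order. We
do not claim that its coefficient is optimal.

\subsection{The activation energy}

In \cite{Nagayama,BKR}, $E_0$ is the mean normal kinetic energy of the
condensing particles minus that of all incident particles, at $T^g=T$. Both
means are taken over the flux. In the notation of Eq.(\ref{X}),
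\begin{equation}
\frac{E_0}{RT}=\frac1{\sigma_c}\int dv\,\frac{v^3}{2}e^{-v^2/2}\alpha(v)-1
=\frac{\langle-X\ln X\rangle}{\langle X\rangle}
\end{equation}
This is positive whenever $\sigma_c<1$. Since $-X\ln X$ is concave, it is at
most $-\ln\sigma_c$. For every potential we therefore have
\begin{equation}
\sigma_c\le\exp(-E_0/RT)
\label{arr}
\end{equation}
That $\sigma_c$ lies below the Arrhenius value was observed in \cite{BKR} for
one empirical $\alpha(v)$. Equation (\ref{arr}) shows that it can never lie
above it.

The particular relation (\ref{old}) does not carry over. In a force-free
layer, $\alpha$ is concave with $\alpha(0)=0$, so $\alpha(v)/v$ is
nonincreasing. The mean energy of the condensing particles is then at most the
value $3RT/2$ found for $\alpha\propto v$. Hence $E_0\le RT/2$, for which
Eq.(\ref{old}) predicts $\sigma_c>0.30$. The actual coefficient is at most
$1/a$, and can be arbitrarily small. A small activation energy does not imply
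a large condensation coefficient.

\section{Conclusions}

We have treated evaporation and condensation with two internal variables,
keeping the flux in velocity space. The increase of the condensation
probability with the normal velocity then follows from the flux equations. For
a single barrier, the height and one integral over the interface determine the
condensation coefficient to within a factor 1.33. The rectangular barrier
gives the smallest flux, and inertia adds at most two Milne lengths, taken at
the top of the barrier, to the diffusive resistance. No expansion in the
barrier height or the friction is involved, so the results cover the low
barriers of interest for condensation. They apply equally to transmission
through any layer described by Eq.(\ref{KK}).

The model assumes friction without memory and a layer at the temperature of
the liquid. Equations (\ref{mono}), (\ref{lower}), (\ref{jump}) and
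(\ref{arr}) hold for any potential. Equation (\ref{upper}) has been proved for
single barriers only. Its extension to potentials with an adsorption well,
such as those in \cite{Polley}, remains open.

\end{document}
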